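# Regular foliations on surfaces with pseudoeffective anticanonical class in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fassarella, Mendson, dos Santos and Touzet classified regular foliations on del Pezzo surfaces and minimal rational surfaces in characteristic $p$. For $p\ge5$ we extend the classification to every rational surface with $-K_X$ pseudoeffective. More generally, we determine all surfaces with $-K_X$ pseudoeffective that carry a regular foliation. The result fails for $p=2,3$. In characteristic $2$ we complete the classification of regular foliations on weak del Pezzo surfaces and determine which of them are $2$-closed.

## 1. Introduction

Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$, with canonical class $K$ and Picard number $\rho$. A *regular foliation* $\mathcal F$ is a line subbundle $T_{\mathcal F}\subset T_X$. Its canonical class $K_{\mathcal F}$ is the class of $T_{\mathcal F}^*$. It is *$p$-closed* if $T_{\mathcal F}$ is stable under $v\mapsto v^p$. We do not assume this.

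### Known results

Over $\mathbb C$, regular foliations on surfaces were classified by Brunella [Br]. In characteristic $p$, the $p$-closed case on Hirzebruch surfaces goes back to Ganong and Russell [GR]. The best results I know for rational surfaces are those of Fassarella, Mendson, dos Santos and Touzet [FMST, Theorems 1.1, 1.2 and §§2.6–2.7]:

* A del Pezzo surface or minimal rational surface with a regular foliation is a Hirzebruch surface $\mathbb F_e$.
* A regular foliation on $\mathbb F_e$ is a ruling, or else $p\mid e$ and it is a Riccati foliation $dz+\gamma=0$ with $\gamma\in H^0(\Omega^1_{\mathbb P^1}(e))$. For $e\le2$ it is $p$-closed.
* If a weak del Pezzo surface ($-K$ nef and big) of degree $K^2\neq8$ has a regular foliation, then $p=2$ and the degree is even.

For $p=2$ they classify the foliations in degree $6$. They also treat one surface of degree $4$, of type $4A_1$, and find a $5$-parameter family that is not $2$-closed. The other surfaces of degree $4$, and all surfaces of degree $2$, are not classified there.

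Andreatta and Goren [AG] have since classified regular foliations on abelian surfaces. They also note that K3 surfaces have none for $p>3$.

### New results

**Theorem A.** *Assume that $-K$ is pseudoeffective.*

1. *If $p\ge5$, then $X$ carries a regular foliation if and only if $X$ is a $\mathbb P^1$-bundle over a curve, an abelian surface or a bielliptic surface.*
2. *Suppose that $p=3$, that $K\not\equiv0$, and that $X$ has no integral curve of self-intersection $-3$ (which holds if $-K$ is nef). Then $X$ carries a regular foliation if and only if it is a $\mathbb P^1$-bundle over a curve.*

So for $p\ge5$, the rulings and Riccati foliations of Hirzebruch surfaces are the only regular foliations on rational surfaces with $-K$ pseudoeffective. This class has unbounded Picard number. It contains all toric surfaces, all rational surfaces with an effective multiple of $-K$, and the minimal resolutions of all log del Pezzo surfaces. By Riemann–Roch it also contains every rational surface with $\rho\le10$.

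Section 5 shows that (1) fails for $p=2,3$, even with $-K$ big. It also shows that for no $p$ can the hypothesis on $-K$ be dropped.

Theorem A follows from a positivity result that needs no hypothesis on $K$.

**Theorem B.** *Let $\mathcal F$ be a regular foliation on a smooth projective surface with $\rho\ge3$.*

1. *If $p\ge5$, then $K+sK_{\mathcal F}$ is nef for $1\le s\le (p-2)/2$. Both endpoints are optimal.*
2. *For any $p$, if no invariant integral curve has self-intersection $-p$, then $K+sK_{\mathcal F}$ is nef for $1\le s\le p-1$.*

The idea of studying such adjoint divisors comes from characteristic zero [PS]. In characteristic $p$, the cone theorem for $K_{\mathcal F}$ alone fails for foliations with canonical singularities [Be].

Now let $p=2$. An *elementary modification* (§6.1) is a certain pair of blow-ups that preserves regularity. A regular foliation is *primitive* if it is not an elementary modification of another one.

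In §6.2 we construct explicit foliations of *types I, II and III*. They live on the minimal resolution $X$ of any inseparable double cover $w^2=f$ of a surface $S$, with $f\in H^0(S,2M)$, that has only rational double points. The data are as follows, where $h$ is the class of a line and $\epsilon$ is the exceptional curve of $\mathbb F_1$.

| Type | $S$ | $M$ | $\Lambda=K_S+2M$ | $K_X^2$ | $n=\rho(X)-\rho(S)$ | Parameters for fixed $f$ |
|---|---|---|---|---|---|---|
| I | $\mathbb F_0$ or $\mathbb F_2$ | $-K_S/2$ | $0$ | 4 | 4 | 5 |
| II | $\mathbb F_1$ | $2h-\epsilon$ | $h-\epsilon$ | 2 | 6 | 9 |
| III | $\mathbb P^2$ | $2h$ | $h$ | 2 | 7 | 13 |

**Theorem C.** *Let $p=2$.*

1. *Every regular foliation on a weak del Pezzo surface is obtained from a primitive one, again on a weak del Pezzo surface, by at most three elementary modifications.*
2. *The primitive regular foliations on weak del Pezzo surfaces are exactly the regular foliations on $\mathbb F_0,\mathbb F_1,\mathbb F_2$ and those of types I, II and III.*
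3. *A foliation as in (1) is $2$-closed if and only if it is obtained from $\mathbb F_0$, $\mathbb F_1$ or $\mathbb F_2$.*

The $5$-parameter family of [FMST] is a special case of type I. Types II and III are new. Theorem C completes the classification on weak del Pezzo surfaces in every characteristic. For $p=2,3$ I do not classify all the cases with $-K$ pseudoeffective.

## 2. Standard facts

Let $\mathcal F$ be regular. Its normal bundle $N=T_X/T_{\mathcal F}$ has class $K_{\mathcal F}-K$. All curves below are integral.

**(F1)** We have $K_{\mathcal F}\cdot(K_{\mathcal F}-K)=-c_2(X)$. The left side is even by Riemann–Roch. So $c_2(X)$ is even, and $X\ne\mathbb P^2$.

**(F2)** If $C$ is not invariant, then $K_{\mathcal F}\cdot C+C^2$ is the number of tangencies, so it is nonnegative. If $C$ is smooth and invariant, then $T_{\mathcal F}|_C=T_C$, so $K_{\mathcal F}\cdot C=2g(C)-2$. In particular, two smooth invariant curves never cross transversally. See [FMST, §2.2].

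**(F3)** The prime $p$ divides $N^2$, and it divides $C^2$ for every invariant curve $C$. Indeed, $N$ and $\mathcal O(C)$ have connections along $\mathcal F$. Their classes in $H^1(\Omega^1_X)$ therefore come from $H^1(N^*)$, and have square zero in $H^2(\Omega_X^2)=k$. See [FMST, §§2.4, 4.3]. In particular, a $(-1)$-curve $E$ is never invariant, and $K_{\mathcal F}\cdot E\ge1$.

**(F4)** If $\mathcal F$ is $p$-closed, the quotient $q\colon X\to X'=X/\mathcal F$ is a finite universal homeomorphism of degree $p$ onto a smooth surface. Moreover $q^*K_{X'}=W$, where
$$W:=K+(p-1)K_{\mathcal F}.$$
This does not require projectivity [Ek, I, §1].

**(F5)** If $\mathcal F$ is not $p$-closed, then $v\mapsto v^p$ defines a nonzero map $T_{\mathcal F}^{\otimes p}\to N$. So $(p+1)K_{\mathcal F}-K$ is the class of an effective divisor, the $p$-divisor of [Me].

We use the notation $W$ whether or not $\mathcal F$ is $p$-closed.

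## 3. Proof of Theorem B

Invariant curves of a regular foliation can be singular. The next estimate covers them too.

**Lemma 1.** *Every invariant curve $C$ satisfies $W\cdot C\ge-2p-C^2$.*

*Proof.* Near any point of $C$, choose a generator $v$ of $T_{\mathcal F}$ and a function $x$ with $v(x)=1$. The derivation $v$ acts on $\mathcal O_C$, and it equals $d/dx$ on $k(C)$. Hence $v^p=0$ on $\mathcal O_C$, and the kernel of $v$ is $\mathcal O_{C'}:=\mathcal O_C\cap k(C)^p$.

By [Ma, Theorem 27.3], the relations $v(x)=1$ and $v^p=0$ imply that $1,x,\dots,x^{p-1}$ is a basis of $\mathcal O_C$ over $\mathcal O_{C'}$. We obtain a finite flat map $q\colon C\to C'$ of degree $p$ onto an integral projective curve. It satisfies $\Omega_{C/C'}\cong\mathcal O_C(K_{\mathcal F})$.

Filter $q^*q_*\mathcal O_C=\mathcal O_C\otimes_{\mathcal O_{C'}}\mathcal O_C$ by the powers of the diagonal ideal. The graded pieces are $\mathcal O_C(iK_{\mathcal F})$ for $0\le i<p$. Thus $\deg q_*\mathcal O_C=\frac{p-1}2K_{\mathcal F}\cdot C$. Riemann–Roch on $C'$ gives
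$$\chi(\mathcal O_C)=\tfrac{p-1}2K_{\mathcal F}\cdot C+p\,\chi(\mathcal O_{C'})\le\tfrac{p-1}2K_{\mathcal F}\cdot C+p .$$
Now use $K\cdot C+C^2=-2\chi(\mathcal O_C)$. ∎

**Proposition 2.** *If $\rho\ge3$, every extremal ray $R$ of $\overline{NE}(X)$ satisfies one of the following:*

* *(a) $K\cdot R\ge0$ and $W\cdot R\ge0$;*
* *(b) $R$ is spanned by a $(-1)$-curve;*
* *(c) $R$ is spanned by an invariant curve $C$ with $C^2=-p$.*

*Proof.* If $K\cdot R<0$, Mori's cone theorem gives (b), since $\rho\geq3$. So assume $K\cdot R\ge0$ and $W\cdot R<0$. Then $K_{\mathcal F}\cdot R<0$. We claim that $R$ is spanned by a curve $C$ with $C^2<0$.

Suppose $\mathcal F$ is $p$-closed. Then $q_*$ identifies $\overline{NE}(X)$ with $\overline{NE}(X')$, and $q_*R$ is a $K_{X'}$-negative extremal ray by (F4). Since $\rho(X')\ge3$, it is spanned by a $(-1)$-curve. Take $C$ to be the reduced preimage of this curve.

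Suppose $\mathcal F$ is not $p$-closed. The effective divisor in (F5) is negative on $R$, so one of its components $C$ has $C\cdot R<0$. We have $\overline{NE}(X)=\mathbb R_{\ge0}[C]+\overline{NE}(X)_{C\ge0}$, and $R$ is extremal. Hence $C$ spans $R$ and $C^2<0$. This proves the claim.

Since $K_{\mathcal F}\cdot C+C^2<0$, the curve $C$ is invariant by (F2). So $p\mid C^2$ by (F3). Lemma 1 and $W\cdot C<0$ give $C^2>-2p$. Hence $C^2=-p$. ∎

*Proof of Theorem B.* Let $1\le s\le p-1$ and put $\lambda=s/(p-1)$. Then
$$K+sK_{\mathcal F}=(1-\lambda)K+\lambda W .$$
This class is nonnegative on rays of type (a). On a $(-1)$-curve its degree is at least $s-1\ge0$, by (F3). This proves (2).

For a curve of type (c), adjunction gives $K\cdot C\ge p-2$, and Lemma 1 gives $W\cdot C\ge-p$. Therefore
$$(K+sK_{\mathcal F})\cdot C\ge(1-\lambda)(p-2)-\lambda p=p-2-2s .$$
This proves nefness in (1). Optimality is shown in Example 3 below. ∎

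## 4. Proof of Theorem A

The listed surfaces do carry regular foliations. Take the ruling, an invariant vector field, or the Albanese fibration, respectively. Conversely, let $\mathcal F$ be a regular foliation on $X$.

Suppose $K\equiv0$ and $p\ge5$. By (F1) and (F3), $p$ divides $N^2=-c_2(X)$. This excludes K3 surfaces ($c_2=24$) and Enriques surfaces ($c_2=12$). By the classification of surfaces, $X$ is abelian or bielliptic.

Now suppose $K\not\equiv0$. Then $K$ has negative degree on ample classes, so $X$ is birationally ruled over a curve of some genus $g$. If $\rho\le2$, then $X$ is a $\mathbb P^1$-bundle, because $X\neq\mathbb P^2$. Assume for a contradiction that $\rho\ge3$.

In both parts of the theorem, Theorem B applies with $s=1$ and $s=3/2$. So
$$D_1=K+K_{\mathcal F}\qquad\text{and}\qquad D_2=2K+3K_{\mathcal F}$$
are nef. By (F1) and Noether's formula,
$$D_1^2+(-K)\cdot D_2=K_{\mathcal F}\cdot(K_{\mathcal F}-K)-K^2=-12\chi(\mathcal O_X)=12(g-1).\tag{1}$$
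Both terms on the left are nonnegative. This excludes $g=0$.

Let $g\ge1$, and let $\Phi$ be the class of a fibre. Write the Zariski decomposition as $-K=P+\Delta$, with $P$ nef.

*The divisor $\Delta$ has a horizontal component.* Suppose not, and let $\sigma\colon X\to X_0$ be a contraction onto a $\mathbb P^1$-bundle. Then $\sigma_*P\equiv-K_{X_0}-c\Phi$ with $c\ge0$, and
$$0\le P^2\le(\sigma_*P)^2=8(1-g)-4c\le0 .$$
Equality throughout gives $c=0$ and $P\equiv-\sigma^*K_{X_0}$. Hence $\Delta+(K-\sigma^*K_{X_0})\equiv0$. This is impossible, because $K-\sigma^*K_{X_0}$ is effective and nonzero.

Let $T$ be a horizontal component of $\Delta$, with coefficient $b$ and $T^2=-e<0$. Since $P\cdot T=0$ and $-K\cdot\Phi=2$, we have
$$2p_a(T)-2+e=K\cdot T=-\Delta\cdot T\le be,\qquad b\,(T\cdot\Phi)\le2 .$$
Also $p_a(T)\ge g\ge1$. If $p_a(T)=1$, then $g=1$ and $T$ is smooth, since it dominates the base. If $p_a(T)>1$, then $b>1$, so $T\cdot\Phi=1$ and $T$ is a section.

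In either case $T$ is smooth of genus $g$, and the inequalities give $1\le b\le2$ and $e\ge2g-2$. By (F2), $K_{\mathcal F}\cdot T\ge2g-2$, whether or not $T$ is invariant. Therefore
$$(-K)\cdot D_2\ge T\cdot D_2\ge2(2g-2+e)+3(2g-2)=10(g-1)+2e .$$
Since $e\ge\max(1,2g-2)>g-1$, this exceeds $12(g-1)$, contradicting (1). ∎

## 5. Sharpness

**Example 3.** For any $p$, consider the well-known section $\sum x_i^p\partial_{x_i}$ of $T_{\mathbb P^2}(p-1)$. (Hirokado [Hi] used its analogue on $\mathbb P^3$.) In each standard chart it reads
$$(x^p-x)\partial_x+(y^p-y)\partial_y.$$
Its zeros are the $p^2+p+1$ points defined over the prime field, and its linear part there is a nonzero scalar.

Blowing up these points gives a regular foliation transverse to the exceptional curves $E$. The surface is rational and is not a Hirzebruch surface. So the hypothesis on $-K$ in Theorem A is needed.

The strict transform $C$ of the line $x=0$ is invariant and has $C^2=-p$. We find
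$$(K+sK_{\mathcal F})\cdot E=s-1,\qquad (K+sK_{\mathcal F})\cdot C=p-2-2s .$$
So both endpoints in Theorem B(1) are optimal.

**Example 4.** Let $p\in\{2,3\}$ and $m\ge1$. On $\mathbb F_m$, let $D$ be the sum of the negative section $T$ and $m$ distinct fibres. At each node of $D$ take coordinates $(x,y)$ with $T=\{x=0\}$ and with $y$ pulled back from the base. Perform the smooth toric modification with rays
$$\begin{aligned}&(1,0),(1,1),(1,2),(0,1)&&\text{if }p=2,\\&(1,0),(1,1),(2,3),(1,2),(1,3),(0,1)&&\text{if }p=3.\end{aligned}$$
Call the result $\sigma\colon X\to\mathbb F_m$.

In every chart $y=u_1^{a}u_2^{b}$, with exactly one of $a,b$ prime to $p$. So $dy$ is a nonzero multiple of $du_1$ or of $du_2$, and the ruling induces a regular foliation on $X$.

Let $D_X$ be the reduced total transform of $D$. Then
$$-K=D_X-\sigma^*(K_{\mathbb F_m}+D)=D_X+\sigma^*(T+2\Phi)$$
is big. Thus Theorem A(1) fails for $p=2,3$, with arbitrarily large $\rho$.

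## 6. Constructions in characteristic 2

From now on $p=2$.

### 6.1 Elementary modifications

Let $\mathcal F_0$ be a regular foliation on $X_0$, with local generator $v$. Let $P$ be a point where $v\wedge v^2$ vanishes. Blow up $P$, and then blow up the point of the exceptional curve given by the direction of $\mathcal F_0$. We call the result an *elementary modification*. If $\mathcal F_0$ is $2$-closed, every $P$ is allowed, and this is the construction in [FMST, §2.7].

**Lemma 5.** *An elementary modification is regular. A regular foliation $\mathcal F$ on $X$ is an elementary modification if and only if there are a $(-1)$-curve $E$ and an invariant $(-2)$-curve $C$ with $E\cdot C=K_{\mathcal F}\cdot E=1$.*

*Proof.* At an arbitrary point $P\in X_0$, write $v=\partial_x+g\,\partial_y$ with $g(P)=0$, and put $a=g_x(P)$. Since $v^2=v(g)\partial_y$, the product $v\wedge v^2$ vanishes at $P$ if and only if $a=0$.

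After blowing up $P$, the foliation is generated in the chart $y=xt$ by
$$x\partial_x+(t+g(x,xt))\partial_t .$$
The exceptional curve is invariant. The only singular point of the foliation on it, in either chart, is $x=t=0$. The linear part there is $x\partial_x+(ax+t)\partial_t$.

If $a=0$, this linear part is the identity. Blowing up the singular point then gives a regular foliation transverse to the new exceptional curve. This proves the first assertion and produces $E$ and $C$. If $a\ne0$, the new exceptional curve is invariant, so the result is not regular, by (F3).

Conversely, given $E$ and $C$, let $\sigma\colon X\to X_0$ contract $E$ and then $C$. Let $\mathcal F_0$ be the induced foliation, which a priori may be singular. Intersecting with $E$ and $C$ gives
$$K_{\mathcal F}=\sigma^*K_{\mathcal F_0}+C,\qquad K=\sigma^*K_{X_0}+C+2E .$$
So the number of singular points of $\mathcal F_0$, counted with multiplicity, is
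$$c_2(X_0)+K_{\mathcal F_0}\cdot(K_{\mathcal F_0}-K_{X_0})=(c_2(X)-2)+(-c_2(X)+2)=0 .$$
Thus $\mathcal F_0$ is regular. Since $\mathcal F$ is regular, the local computation shows that the second centre is the singular point and that $a=0$. ∎

By the usual blow-up criterion [Do, §8.1], an elementary modification of a weak del Pezzo surface of degree at least $4$ is again weak del Pezzo exactly when $P$ lies on no $(-2)$-curve and $\mathcal F_0$ is not tangent at $P$ to a $(-1)$-curve.

### 6.2 Types I, II and III

Take $(S,M,\Lambda)$ from the table. Choose $f\in H^0(S,2M)$ such that
$$Y=\{w^2=f\}\subset\operatorname{Tot}(M)$$
has only rational double points. Let $\pi\colon Y\to S$ be the projection and $\mu\colon X\to Y$ the minimal resolution. Since $K_Y=\pi^*(K_S+M)$, the surface $X$ is weak del Pezzo of the stated degree. Put $L=\pi^*\Lambda$.

In local coordinates $x,y$ on $S$, the singular locus of $Y$ is $f_x=f_y=0$. It is finite, so $f_x,f_y$ is a regular sequence there. Hence the local derivations of $\mathcal O_Y$ are exactly
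$$v=c\,\partial_w+g\,(f_y\partial_x+f_x\partial_y),\qquad c,g\in\mathcal O_Y .\tag{2}$$
Here $\partial_w$ generates $\pi^*M$. The field $f_y\partial_x+f_x\partial_y$ on $S$ is the global section $df$ of $\Omega^1_S(2M)\cong T_S(\Lambda)$. So $v\mapsto g$ gives an exact sequence
$$0\to\pi^*\mathcal O_S(M+\Lambda)\to T_Y(L)\to\mathcal O_Y\to0 .\tag{3}$$

The first term pushes forward to $\mathcal O_S(M+\Lambda)\oplus\mathcal O_S(\Lambda)$. This has $h^1=0$, and $h^0=4+1$, $7+2$ or $10+3$ in the three cases. Thus the global sections $v$ with $g=1$ form an affine space of dimension $5$, $9$ or $13$. Distinct such $v$ define distinct foliations.

Such a $v$, viewed as a map $\Omega^1_Y\to\mathcal O_Y(L)$, is surjective if and only if $c\neq0$ at every singular point. Since $M+\Lambda$ is globally generated, this condition removes one affine hyperplane for each singular point.

**Definition.** A foliation of *type I, II or III* is the foliation on $X$ induced by a section $v$ of $T_Y(L)$ with $g=1$ and with $c\neq0$ at all singular points of $Y$.

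All three types occur. For type I, take $f=x_0x_1y_0y_1$ on $\mathbb P^1\times\mathbb P^1$, which gives four nodes. For type III, take the seven-nodal surface $w^2=xyz(x+y+z)$ in $\mathbb P(1,1,1,2)$ (see [KN]). The foliations on it are
$$x^2\partial_x+y^2\partial_y+z^2\partial_z+c\,\partial_w,$$
where $c$ is a weighted cubic vanishing at no node. For type II, use the strict transform of the same quartic on the blow-up of $(0:0:1)$, which gives six nodes.

**Proposition 6.** *Foliations of types I, II and III are regular and primitive, and they are not $2$-closed.*

*Proof. Regularity.* Centre the coordinates at a singular point of $Y$. After adding a constant to $w$, we may assume $f\in(x,y)^2$. Blow up the corresponding point of $S$. Let $Y_1$ be the double cover of the blow-up given in the chart $y=xt$ by
$$w_1^2=f/x^2,\qquad w=xw_1,$$
and symmetrically in the other chart.

By adjunction, $\omega_{Y_1}$ is the pullback of $\omega_Y$. The hypersurface $Y_1$ is normal. Otherwise the conductor of its normalization would give a divisor of negative discrepancy over a rational double point. So $Y_1\to Y$ is a crepant partial resolution that extracts one curve.

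Let $\alpha$ be the pullback to $Y_1$ of the exceptional curve of the blow-up. It is an effective Cartier divisor with $\alpha^2=-2$. By (2), $v(x)$ and $v(y)$ lie in $(x,y)\mathcal O_Y$. The field $xv$ is regular on our chart, because
$$xv(t)=v(y)-t\,v(x),\qquad xv(w_1)=c-w_1v(x).$$
The last expression is a unit along $x=0$. Thus $v$ induces a surjection $\Omega^1_{Y_1}\to\mathcal O(L+\alpha)$.

This argument is local and works for any $g$ in (2), so it can be repeated on $Y_1$. After $n$ steps we reach $X$. Therefore $\mathcal F$ is regular, and
$$K_{\mathcal F}=\mu^*L+Z,\qquad Z=\alpha_1+\dots+\alpha_n .$$
Here the $\alpha_i$ are pairwise orthogonal effective $\mu$-exceptional divisors with $\alpha_i^2=-2$.

*Primitivity.* Suppose $E$ and $C$ are as in Lemma 5. Since $K_{\mathcal F}\cdot C=-2$ and $L$ is nef, $C$ is a component of $Z$. Then $K_{\mathcal F}\cdot E=1$ forces $Z\cdot E=1$. Hence
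$$\mu(E)^2=-1+\tfrac12\sum(E\cdot\alpha_i)^2=-\tfrac12.$$
As $\pi$ is purely inseparable, the image of $E$ is a negative curve on $S$. But $K_S+M$ has degree zero on the negative curve of $S$, when there is one. This contradicts $K\cdot E=-1$.

*Failure of $2$-closedness.* Suppose $\mathcal F$ is $2$-closed, with quotient $X'$. Universal homeomorphisms preserve the étale Euler characteristic, so $c_2(X')=c_2(X)=12-K^2$. By (F4),
$$K_{X'}^2+c_2(X')=\tfrac12(K_Y+L)^2-n+12-K^2 .$$
In the three cases $(K_Y+L)^2$ is $4,-2,0$, so the right side is $6,3,3$. By Noether's formula it must be divisible by $12$, a contradiction. ∎

## 7. Proof of Theorem C

Undoing an elementary modification preserves the weak del Pezzo property and raises the degree $d=K^2$ by $2$. By (F1), $d\in\{2,4,6,8\}$. This proves (1).

If $d=8$, then $X$ is $\mathbb F_0$, $\mathbb F_1$ or $\mathbb F_2$. Its regular foliations are primitive since $\rho=2$, and they are $2$-closed by [FMST]. Being $2$-closed is a birational property. In view of Proposition 6, parts (2) and (3) therefore reduce to the following statement:

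> A primitive regular foliation $\mathcal F$ on a weak del Pezzo surface of degree $d\in\{2,4,6\}$ has type I, II or III.

We use these standard properties of such surfaces [Do, Chapter 8].

* The cone $\overline{NE}(X)$ is generated by finitely many $(-1)$-curves and $(-2)$-curves.
* The $(-2)$-curves form an ADE diagram with at most $9-d\le7$ vertices. Any set of them can be contracted to rational double points. A line bundle of degree zero on the contracted curves descends, with the same cohomology.
* For $d=2$, the system $|-K|$ defines a morphism of degree $2$ onto $\mathbb P^2$. For $d=4$, it defines a birational morphism onto a quartic surface $\overline X\subset\mathbb P^4$ with rational double points.

A nonzero nef divisor $D$ has $-K\cdot D\ge2$. This follows from the Hodge index theorem, since $d\geq2$ and $D^2\equiv K\cdot D\pmod2$. By [Ha, Theorem III.1], such a $D$ is base point free and has $H^1(D)=0$.

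### Step 1. Removing the negative part of $K_{\mathcal F}$ along the $(-2)$-curves

We construct a set $\Gamma$ of $n$ $(-2)$-curves, containing all the invariant ones. We also construct pairwise orthogonal effective divisors $\alpha_1,\dots,\alpha_n$ supported on $\Gamma$, with $\alpha_i^2=-2$. With $Z=\sum\alpha_i$ and $L=K_{\mathcal F}-Z$, they will satisfy:

* (i) $L$ has degree zero on the curves of $\Gamma$, and nonnegative degree on all $(-2)$-curves;
* (ii) each invariant curve of $\Gamma$ is one of the $\alpha_i$, and each other curve of $\Gamma$ has coefficient $2$ in some $\alpha_i$.

By (F2), $K_{\mathcal F}$ has degree $-2$ on invariant $(-2)$-curves and degree at least $2$ on the others. The invariant ones are disjoint. Start by taking them as both $\Gamma$ and the $\alpha_i$. Then treat each connected component of the diagram as follows, updating $Z$ and $L$ at each stage. Stop as soon as (i) holds on the component.

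1. If (i) fails, it fails at the trivalent vertex $R$. Its three neighbours $C_1,C_2,C_3$ are invariant, and $L\cdot R=-1$. Add $R$ to $\Gamma$, and add the divisor
$$2R+C_1+C_2+C_3 .$$

2. If (i) still fails, it fails at a further neighbour $R'$ of one of the $C_i$, say $C_3$. Then $R'$ has a second invariant neighbour $C_4$, and $L\cdot R'=-1$. Add $R'$, and add the divisor
$$C_1+C_2+2R+2C_3+2R'+C_4 .$$

3. At most one vertex $R''$ remains. It is adjacent to $C_1$, $C_2$ or $C_4$, so it is not invariant. These three curves now have coefficients $3,3,2$ in $Z$. If (i) still fails, we may therefore assume that $R''$ meets $C_1$, and $L\cdot R''=-1$. Add $R''$, and add the divisor
$$2R''+3C_1+2C_2+4R+3C_3+2R'+C_4 .$$

The added divisors are the highest roots of $D_4$, $D_6$ and $E_7$. Each is orthogonal to all curves previously in $\Gamma$. Each has degree $-1$ on the new curve and contains it with coefficient $2$. This gives all the required properties.

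Since $Z^2=-2n$ and $Z\cdot L=Z\cdot K=0$, (F1) becomes
$$L^2-K\cdot L=2n+d-12 .\tag{4}$$

### Step 2. The possibilities for $L$

Let $E$ be a $(-1)$-curve and put $m=Z\cdot E$. The orthogonal projection of $E$ to $\Gamma^\perp$ is $E^*=E+\frac12\sum(E\cdot\alpha_i)\alpha_i$. Since $-K\cdot E^*=1$, the Hodge index theorem gives
$$(E^*)^2=-1+\tfrac12\sum(E\cdot\alpha_i)^2\le1/d\le\tfrac12 .$$
So every $E\cdot\alpha_i$ is $0$ or $1$. It follows that $(E^*)^2=-1+m/2$ and $m\le3$. If $m=3$, then $d=2$ and $E^*\equiv-K/2$.

If $m\ge1$, then (ii) shows that $E\cdot C=1$ for some invariant $(-2)$-curve $C$. By primitivity and Lemma 5, $K_{\mathcal F}\cdot E\ge2$. Together with (F3), this gives
$$L\cdot E\ge1\ \text{ if } m\le1,\qquad L\cdot E\ge2-m\ \text{ if } m=2,3.\tag{5}$$
In particular $A:=L-K$ is nef.

*Suppose $L$ is not nef.* Then some $E$ has $m=3$ and $A\cdot E=0$. So $d=2$ and $A\cdot K=0$. By the Hodge index theorem $A=0$. Thus $L=K$, and $n=5$ by (4).

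*Suppose $L$ is nef.* Then (4) gives $2n\ge12-d$. Also $n\le9-d$, the rank of the lattice $K^\perp$. This lattice has discriminant $\pm d$. So $n=9-d$ requires $2^n/d$ to be a square, which fails for $d=4$ and $d=6$. Hence $(d,n)$ is $(4,4)$, $(2,5)$, $(2,6)$ or $(2,7)$. In the first two cases, (4) gives $L=0$.

*The case $(d,n)=(2,5)$ does not occur.* In this case $L=0$ or $L=K$. The projection of $\overline{NE}(X)$ to the $3$-dimensional space $\Gamma^\perp$ is the cone of curves of the contraction of $\Gamma$. It is polyhedral and contains the round positive cone. So its edges have negative square. They are not all orthogonal to $K$, so one of them is spanned by some $E^*$. For this $E$ we have $m\le1$, and (5) gives $L\cdot E\ge1$. This contradicts $L\in\{0,K\}$.

So $L$ is nef, and three cases remain:

* **Case I:** $d=4$, $n=4$ and $L=0$.
* **Case II:** $d=2$, $n=6$, $L^2=0$ and $-K\cdot L=2$. Here we used (4) and $-K\cdot L\ge2$.
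* **Case III:** $d=2$, $n=7$ and $L=-K$. Here $K$ spans $\Gamma^\perp$, and (4) determines the multiple.

### Step 3. The tangent sheaf of the contraction splits

Let $\mu\colon X\to Y$ contract $\Gamma$. We keep the names $K,L,A$ for the descended line bundles. In the three cases $\rho(Y)=2,2,1$. Since $T_Y$ is reflexive, $\mathcal F$ defines a section $v$ of $T_Y(L)$.

We claim that $v\colon\Omega^1_Y\to\mathcal O_Y(L)$ is surjective. This is clear at smooth points. Near a singular point with maximal ideal $\mathfrak m$, trivialize $L$. Since $K_{\mathcal F}=L+Z$, the derivation $v$ has a pole on $X$ along every exceptional curve.

If $v$ were not surjective there, it would preserve $\mathfrak m$, and so it would lift regularly to the blow-up of $\mathfrak m$. For a rational double point, this blow-up is normal and is dominated by the minimal resolution [Li, Theorem 4.1, Proposition 8.1]. So $v$ would be regular along some exceptional curve of $X$. This contradiction proves the claim.

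Dualizing the locally split surjection $v$ gives
$$0\to\mathcal O_Y(-L)\to T_Y\to\mathcal O_Y(A)\to0 .$$
Indeed, the quotient is reflexive and equals $\mathcal O(L-K)$ on the smooth locus. The extension class lies in $H^1(K-2L)=H^1(2L)^*=0$. A splitting gives a derivation
$$\delta\colon\mathcal O_Y\to\mathcal O_Y(-A)$$
that vanishes nowhere on the smooth locus. Its field of constants satisfies $k(Y)^2\subset k(Y)^\delta\subsetneq k(Y)$.

We also have $H^1(-A)=H^1(L)^*=0$. So for any line bundle $B$ with transition functions $g_{ij}$, the cocycle $\delta(g_{ij})/g_{ij}$ is a coboundary. This yields a $k$-linear map
$$\nabla\colon\mathcal O_Y(B)\to\mathcal O_Y(B-A),\qquad\nabla(as)=a\nabla s+\delta(a)s .$$
The Leibniz rule gives:

> $(*)$ Ratios of global sections killed by $\nabla$ lie in $k(Y)^\delta$.

### Step 4. The inseparable double cover

We construct a finite purely inseparable morphism $\pi\colon Y\to S$ of degree $2$, with $S$ as in the table.

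In Cases II and III, take $B=-K$. Then $H^0(B-A)=H^0(-L)=0$. By $(*)$, the anticanonical map $Y\to\mathbb P^2$ satisfies $k(\mathbb P^2)\subset k(Y)^\delta$. It has degree $2$, so these fields are equal and the map is purely inseparable.

*Case III.* This map is finite because $\rho(Y)=1$. Take it as $\pi$. Then $-K=L=\pi^*h$.

*Case II.* The system $|L|$ is a base point free pencil. For $B=L$ we have $H^0(B-A)=H^0(K)=0$, so $(*)$ applies to it too. The two systems define a morphism
$$\pi\colon Y\to S\subset\mathbb P^2\times\mathbb P^1,\qquad k(S)=k(Y)^\delta.$$
The class $L-K$ is ample, being the sum of two non-proportional nef classes on a surface of Picard number $2$. So $\pi$ is finite. Since $K^2=-K\cdot L=2$, the irreducible divisor $S$ has bidegree $(1,1)$. Therefore $S\cong\mathbb F_1$, with $-K=\pi^*h$ and $L=\pi^*(h-\epsilon)$.

*Case I.* For $B=-K$ we get a linear form $\nabla\colon H^0(-K)\to H^0(\mathcal O_Y)=k$. It is nonzero by $(*)$, because $|-K|$ is birational. Its kernel defines the projection of $\overline X\subset\mathbb P^4$ from a point $o$.

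The quartic $\overline X$ has at worst double points, so it is not a cone. The image of the projection is therefore a nondegenerate surface $Q\subset\mathbb P^3$, and
$$[k(Y):k(Q)]\cdot\deg Q=4-\operatorname{mult}_o\overline X .$$
Both factors on the left are at least $2$, the first by $(*)$. Hence $o\notin\overline X$, the surface $Q$ is a smooth quadric or a quadric cone, and $k(Q)=k(Y)^\delta$.

Let $S$ be the normal surface $(|Y|,\mathcal O_Y\cap k(Q))$. The morphism $Y\to Q$ factors as
$$Y\xrightarrow{\pi}S\xrightarrow{\tau}Q,$$
with $\pi$ finite and $\tau$ birational. On the smooth locus of $Y$, the derivation $\delta$ defines a regular foliation with canonical class $-A=K$. This foliation is $2$-closed, since it is the annihilator of $k(Q)$. So (F4) gives
$$\pi^*K_S=2K=\pi^*\tau^*K_Q .$$
Thus the exceptional divisor $K_S-\tau^*K_Q$ is numerically trivial, hence zero. So $\tau$ is crepant, and $S$ is $Q$ or its minimal resolution. Since $\rho(S)=\rho(Y)=2$, we get $S=\mathbb F_0$ or $\mathbb F_2$, with $K=\pi^*(K_S/2)$.

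### Step 5. Identifying the foliation

The map $\pi$ is flat, because $Y$ is Cohen–Macaulay and $S$ is smooth. Write $\pi_*\mathcal O_Y/\mathcal O_S=\mathcal O_S(-M)$. The canonical bundle formula for a flat double cover gives $K=\pi^*(K_S+M)$. Since $\pi^*$ is injective on $\operatorname{Pic}S$, Step 4 shows that $M$ is as in the table and that $L=\pi^*\Lambda$.

As $H^1(S,M)=0$, we have $\pi_*\mathcal O_Y=\mathcal O_S\oplus\mathcal O_S(-M)$. All squares lie in $\mathcal O_S$. Hence $Y=\{w^2=f\}$ for some $f\in H^0(S,2M)$.

Finally, consider the image $g\in H^0(\mathcal O_Y)=k$ of $v$ in (3). If $g=0$, then $v$ is a section of the nontrivial line bundle $\pi^*\mathcal O_S(M+\Lambda)$, so it vanishes somewhere. This contradicts Step 3. We may therefore scale $v$ so that $g=1$. By Step 3 again, $c\ne0$ at every singular point. So $\mathcal F$ has type I, II or III. ∎

## References

* [AG] F. Andreatta, E. Z. Goren, *Foliations on abelian surfaces in positive characteristic*, arXiv:2610.32975.
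* [Be] F. Bernasconi, *Counterexamples to the MMP for 1-foliations in positive characteristic*, arXiv:2309.13978.
* [Br] M. Brunella, *Feuilletages holomorphes sur les surfaces complexes compactes*, Ann. Sci. École Norm. Sup. 30 (1997).
* [Do] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.
* [Ek] T. Ekedahl, *Canonical models of surfaces of general type in positive characteristic*, Publ. Math. IHÉS 67 (1988).
* [FMST] T. Fassarella, W. Mendson, J. P. dos Santos, F. Touzet, *Foliations with small singular set in arbitrary characteristic*, arXiv:2607.18571.
* [GR] R. Ganong, P. Russell, *Derivations with only divisorial singularities on rational and ruled surfaces*, J. Pure Appl. Algebra 26 (1982).
* [Ha] B. Harbourne, *Anticanonical rational surfaces*, Trans. Amer. Math. Soc. 349 (1997).
* [Hi] M. Hirokado, *A non-liftable Calabi–Yau threefold in characteristic 3*, Tohoku Math. J. 51 (1999).
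* [KN] T. Kawakami, M. Nagaoka, *Classification of Du Val del Pezzo surfaces of Picard rank one in characteristic two and three*, arXiv:2012.09405.
* [Li] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969).
* [Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
* [Me] W. Mendson, *Foliations on smooth algebraic surfaces over positive characteristic*, arXiv:2206.07076.
* [PS] J. V. Pereira, R. Svaldi, *Effective algebraic integration in bounded genus*, Algebraic Geometry 6 (2019).
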